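\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\C}{\mathbb C}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Age}{\mathrm{Age}}
\newcommand{\RUCB}{\mathrm{RUC}_{b}}
\newcommand{\restrict}[2]{#1 \upharpoonright #2}

\title[Fixed points and Ramsey properties without duality]{Fixed points in classes of flows and Ramsey properties, without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen Van Th\'e extended the Kechris-Pestov-Todorcevic correspondence to classes of flows whose ambits are closed under suprema and factors. We give a short proof of his theorem, in its full form, that needs only point-set topology. Gelfand duality is not used, and the approximate and exact Ramsey properties are obtained from the same two arguments.
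\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}

By a theorem of Kechris, Pestov and Todorcevic \cite{KPT}, the automorphism group of a Fra\"iss\'e structure has a fixed point in each of its flows exactly when the structure has the Ramsey property. Nguyen Van Th\'e \cite{NVT} showed that restricting the flows on one side amounts to restricting the colorings on the other. His result, Theorem \ref{thm:main} below, covers equicontinuous, distal and proximal flows, and was later applied to null and tame flows by Codenotti \cite{Cod}.

The proof in \cite{NVT} goes through nine propositions and an auxiliary theorem. Gelfand duality turns the class of flows into a single compactification of the group. A fixed point there is expressed by Pestov's finite oscillation stability \cite{Pe}, which is then translated into a statement about colorings. The zero-dimensional case takes a second subalgebra, a density theorem for finitely-valued functions, and duality again.

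The aim of this note is to show that no compactification has to be reconstructed from an algebra. Given a flow without fixed points, we read a bad family of colorings off a finite open cover of that flow. Given a family of colorings, we let its own orbit closure be the flow. This leaves three propositions, each with a one-paragraph proof, and the deepest results used are Tychonoff's theorem and Urysohn's lemma.

The individual ingredients have precedents. Detecting fixed points by compactness goes back to Pestov and to \cite[Lemma 4.1]{KPT}. It is also the starting point of \cite[Section 2]{NVT}, and a recent account of the classical correspondence is in \cite[Chapter 7]{Mel}. For a single zero-dimensional ambit, Krupi\'nski, Lee and Moconja \cite[Section 3.1]{KLM} characterize fixed points by an exact Ramsey property, working directly with clopen sets. The map $y\mapsto\ph_y$ of Proposition \ref{prop:class} is classical: see Glasner-Megrelishvili \cite[Section 2]{GM}, where, as in \cite{NVT}, it is used together with Gelfand spaces. Our contribution is the shorter route to the whole theorem. None of the results just mentioned is assumed.

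\subsection{Results}

We follow the terminology of \cite{NVT}. Fix a Fra\"iss\'e structure $\m F$, that is, a countable ultrahomogeneous relational structure, and let $G=\Aut(\m F)$, with identity $e$. Write $\Age(\m F)$ for the set of finite substructures of $\m F$, and $\binom{\m B}{\m A}$ for the set of embeddings of $\m A$ into $\m B$. The pointwise stabilizers $\Stab(\m A)$, $\m A\in\Age(\m F)$, form a basis of open neighborhoods of $e$.

A \emph{flow} is a non-empty compact Hausdorff space with a continuous left action of $G$. An \emph{ambit} $(X,x)$ is a flow with a point $x$ of dense orbit. Its \emph{factors} are the ambits onto which it maps continuously and equivariantly, base point to base point. The \emph{supremum} of ambits $(X_i,x_i)$ is the orbit closure of $(x_i)_i$ in $\prod_i X_i$, based at $(x_i)_i$.

The C$^*$-algebra $\RUCB(G)$, with the supremum norm, consists of the bounded $f:G\to\C$ such that for every $\delta>0$, some $\m A\in\Age(\m F)$ satisfies
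\begin{equation}\label{eq:ruc}
\forall v\in\Stab(\m A)\ \ \forall h\in G\quad |f(vh)-f(h)|\leq\delta .
\end{equation}
A subset is \emph{left-invariant} when it is stable under the shifts $g\cdot f(h)=f(g^{-1}h)$. For the other shift, $g\bullet f(h)=f(hg)$, let $X_f$ be the closure of $G\bullet f$ in $\C^G$. Then $(X_f,f)$ is an ambit.\footnote{The space $X_f$ is compact because $f$ is bounded. Every $\omega\in X_f$ inherits \eqref{eq:ruc} from $f$. So $|\omega(hg)-\omega_0(hg_0)|\leq\delta+|\omega(hg_0)-\omega_0(hg_0)|$ under the open condition $hg\in\Stab(\m A)hg_0$, which gives joint continuity of the action.}

Given $\m A\in\Age(\m F)$, put $\bar g=\restrict{g^{-1}}{A}$. By ultrahomogeneity, $g\mapsto\bar g$ maps $G$ onto $\binom{\m F}{\m A}$. Its fibers are the cosets $\Stab(\m A)g$, and $\overline{hg}=g^{-1}\circ\bar h$. A \emph{finite coloring} of $\binom{\m F}{\m A}$ is a map $\chi:\binom{\m F}{\m A}\to\C$ with finite range, which we identify with the element $g\mapsto\chi(\bar g)$ of $\RUCB(G)$. Since $\m A$ can be enlarged, finitely many finite colorings can always be taken over the same $\m A$.

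\begin{defn}
Let $\F\subset\RUCB(G)$. The structure $\m F$ has the \emph{Ramsey property for the finite colorings in $\F$} if, whenever $\m A,\m B\in\Age(\m F)$ and $\chi_1,\dots,\chi_n\in\F$ are finite colorings of $\binom{\m F}{\m A}$, some $b\in\binom{\m F}{\m B}$ makes each $\chi_i$ constant on $\binom{b(\m B)}{\m A}$. The Ramsey property \emph{up to $\e$} asks only that any two values of $\chi_i$ on that set differ by less than $\e$.
\end{defn}

Finally, $(\F)_\e$ denotes the set of functions at distance less than $\e$ from some element of $\F$.

\begin{thm}[Nguyen Van Th\'e {\cite[Theorem 1.2]{NVT}}]\label{thm:main}
Let $\X$ be a non-empty class of flows, and let $\Y$ be the class of ambits $(X,x)$ with $X\in\X$. Suppose that $\Y$ is closed under suprema and factors, and that each flow in $\X$ contains an orbit closure that is in $\X$. Then
\[\A=\{f\in\RUCB(G):(X_f,f)\in\Y\}\]
is a unital, left-invariant, closed C$^*$-subalgebra of $\RUCB(G)$. Consider the statements:
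\begin{enumerate}
\item[i)] All flows in $\X$ have a fixed point.
\item[ii)] For all $\e>0$, the Ramsey property up to $2\e$ holds for the finite colorings in $(\A)_\e$.
\item[iii)] All zero-dimensional flows in $\X$ have a fixed point.
\item[iv)] The Ramsey property holds for the finite colorings in $\A$.
\end{enumerate}
Then $i)\Leftrightarrow ii)\Rightarrow iii)\Leftrightarrow iv)$. If the finite colorings in $\A$ are dense in $\A$, the four statements are equivalent.
\end{thm}

Section \ref{section:ambit} deals with one ambit at a time. Section \ref{section:class} passes to classes and proves the theorem. It also recovers the version for compactifications, which is the other master result of \cite{NVT}.

\section{Fixed points in an ambit and Ramsey properties}\label{section:ambit}

In this section, we compare the fixed points of an ambit with the colorings that are close to its continuous functions. For a flow $X$, $\ph\in C(X)$ and $x\in X$, let
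\[\ph_x(g)=\ph(gx),\qquad C(X)_x=\{\ph_x:\ph\in C(X)\}.\]
Two routine facts will be needed.

\begin{enumerate}
\item[(F1)] \emph{$C(X)_x\subset\RUCB(G)$.} Indeed, since $X$ is compact and the action is continuous, $\sup_{y\in X}|\ph(vy)-\ph(y)|\to0$ as $v\to e$.
\item[(F2)] \emph{Every $f\in\RUCB(G)$ is a uniform limit of finite colorings, and is itself one if its range is finite.} Indeed, take $\m A$ as in \eqref{eq:ruc}. Pick one value of $f$ on each coset $\Stab(\m A)g$, and round it to a fixed finite $\delta$-dense subset of $f(G)$. This gives a finite coloring within $2\delta$ of $f$. If $f(G)$ is finite and $\delta$ is small enough, $f$ is already constant on each coset.
\end{enumerate}

\begin{prop}\label{prop:fixed}
Let $(X,x)$ be an ambit with a fixed point. Then for every $\e>0$, the Ramsey property up to $2\e$ holds for the finite colorings in $(C(X)_x)_\e$. In particular, the Ramsey property holds for the finite colorings in $C(X)_x$.
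\end{prop}

\begin{proof}
Let $p$ be a fixed point, let $\m A,\m B\in\Age(\m F)$, and let $\chi_1,\dots,\chi_n\in(C(X)_x)_\e$ be finite colorings of $\binom{\m F}{\m A}$. Choose $\ph_i\in C(X)$ and $\eta>0$ with $\|\chi_i-(\ph_i)_x\|<\e-\eta$ for all $i$, and a finite $H\subset G$ with $\binom{\m B}{\m A}=\{\bar h:h\in H\}$. The open set
\[\{y\in X:\forall i\leq n\ \ \forall h\in H\quad|\ph_i(hy)-\ph_i(p)|<\eta\}\]
contains $p$, so it contains some $gx$. Let $b=\restrict{g^{-1}}{B}$. Then $\binom{b(\m B)}{\m A}=\{\overline{hg}:h\in H\}$, and on this set $\chi_i$ stays at distance less than $\e$ from $\ph_i(p)$. This proves the first assertion. For the second, take $2\e$ smaller than the distance between any two distinct values of any $\chi_i$.
\end{proof}

In the converse, we leave free the set $\F$ from which the colorings are drawn. This is what lets one argument serve three times.

\begin{prop}\label{prop:nofixed}
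Let $(X,x)$ be an ambit with no fixed point, and let $\F\subset\RUCB(G)$. Suppose that the points of $X$ are separated by
\[\Phi=\{\ph\in C(X):\ph_x\text{ is a uniform limit of finite colorings in }\F\}.\]
Then for some $\e>0$, the Ramsey property up to $2\e$ fails for the finite colorings in $\F\cap(C(X)_x)_\e$.
\end{prop}

\begin{proof}
Every point of $X$ is moved by some element of $G$, so the open sets
\[\{y\in X:|\ph(hy)-\ph(y)|>4\e\}\qquad(\ph\in\Phi,\ h\in G,\ \e>0)\]
cover $X$. Take a finite subcover, indexed by $(\ph_i,h_i,\e_i)_{i\leq n}$, and let $\e=\min_i\e_i$. Choose finite colorings $\chi_i\in\F$ of a common $\binom{\m F}{\m A}$ with $\|\chi_i-(\ph_i)_x\|<\e$. Let $\m B$ be the substructure on $A\cup\bigcup_ih_i^{-1}(A)$. Any $b\in\binom{\m F}{\m B}$ is of the form $\restrict{g^{-1}}{B}$, and $gx$ lies in some member of the subcover, say the $i$th. Then
\[|\chi_i(h_ig)-\chi_i(g)|>4\e-2\e=2\e,\]
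while $\overline{h_ig}$ and $\bar g$ both belong to $\binom{b(\m B)}{\m A}$.
\end{proof}

\section{Fixed points in classes of flows}\label{section:class}

We now relate the algebra $\A$ to the algebras $C(X)_x$, after which Theorem \ref{thm:main} follows from the two previous propositions.

\subsection{The algebra of a class of ambits}

For $S\subset\RUCB(G)$, let $(X_S,x_S)$ be the supremum of the ambits $(X_f,f)$, $f\in S$.

\begin{prop}\label{prop:class}
Let $\Y$ be a non-empty class of ambits closed under suprema and factors, and let $\A=\{f\in\RUCB(G):(X_f,f)\in\Y\}$.
\begin{enumerate}
\item[a)] If $(X,x)\in\Y$, then $C(X)_x\subset\A$.
\item[b)] If $S\subset\A$, then $(X_S,x_S)\in\Y$ and $S\subset C(X_S)_{x_S}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $a)$, let $\ph\in C(X)$ and $f=\ph_x$, which is in $\RUCB(G)$ by (F1). The map $y\mapsto\ph_y$ from $X$ to $\C^G$ is continuous, and $\ph_{gy}=g\bullet\ph_y$. Its image is compact and has $G\bullet f$ as a dense subset, so it equals $X_f$. Thus $(X_f,f)$ is a factor of $(X,x)$, and $f\in\A$. For $b)$, $(X_S,x_S)$ is a supremum of members of $\Y$. Given $f\in S$, the continuous function $\ph:(\omega_s)_{s\in S}\mapsto\omega_f(e)$ on $X_S$ satisfies $\ph(gx_S)=(g\bullet f)(e)=f(g)$.
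\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Each flow in $\X$ contains an ambit from $\Y$, which is zero-dimensional if the flow is. So in $i)$ and $iii)$, we may replace the flows in $\X$ by the ambits in $\Y$.

By Proposition \ref{prop:class}, $\A=C(X_\A)_{x_\A}$. Thus $\A$ is the range of the unital $*$-homomorphism $\ph\mapsto\ph_{x_\A}$, which is isometric because $x_\A$ has a dense orbit. Hence $\A$ is a unital closed C$^*$-subalgebra. It is left-invariant because $g\cdot\ph_{x_\A}=(\ph\circ g^{-1})_{x_\A}$.

\smallskip
$i)\Rightarrow ii)$: Apply Proposition \ref{prop:fixed} to $(X_\A,x_\A)$.

\smallskip
$iii)\Rightarrow iv)$: Let $S$ be the set of finite colorings in $\A$. The space $X_S$ is contained in $\prod_{\chi\in S}\chi(G)^G$, so it is zero-dimensional. By Proposition \ref{prop:class}$\,b)$, we can apply Proposition \ref{prop:fixed} to $(X_S,x_S)$.

\smallskip
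The implication $i)\Rightarrow iii)$ is trivial. We prove the three remaining ones by contraposition. Let $(X,x)\in\Y$ have no fixed point. By Proposition \ref{prop:class}$\,a)$, $C(X)_x\subset\A$, and by Urysohn's lemma, $C(X)$ separates points. We apply Proposition \ref{prop:nofixed}.

\smallskip
$ii)\Rightarrow i)$: Take $\F=\RUCB(G)$. Then $\Phi=C(X)$ by (F2), so $ii)$ fails.

\smallskip
$iv)\Rightarrow iii)$: Here $X$ is zero-dimensional. Take $\F=\A$. By (F2), $\Phi$ contains the indicator functions of clopen sets. These separate points, so $iv)$ fails.

\smallskip
$iv)\Rightarrow i)$, under the density hypothesis: Take $\F=\A$. Then $\Phi=C(X)$, so $iv)$ fails. \qed

\subsection{Remarks}

\subsubsection{Compactifications}

After its first paragraph, the proof uses only that $\Y$ is a non-empty class of ambits closed under suprema and factors. It therefore applies to the class of all factors of a given ambit $(Z,z)$. This class is closed under suprema, because the product of a family of factor maps sends $Z$ onto the supremum. Its algebra is $C(Z)_z$, by Proposition \ref{prop:class} and the fact that functions on a factor lift to $Z$. In this case $i)$ says that $Z$ has a fixed point, and $iii)$ says that its zero-dimensional factors do. When $(Z,z)$ is the Gelfand compactification of a unital, left-invariant, closed C$^*$-subalgebra of $\RUCB(G)$, this is the theorem that opens \cite[Section 3]{NVT}. There, that theorem is a step towards Theorem \ref{thm:main}. Here, Gelfand spaces are needed only to state it.

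\subsubsection{Conventions}

The proof is unchanged for real-valued functions, the setting of \cite{Cod}. The theorem also holds if $(\A)_\e$ and ``up to $2\e$'' are both defined with non-strict inequalities. Indeed, Proposition \ref{prop:nofixed} produces a gap strictly larger than $2\e$. In the other direction, since the colorings have finitely many values, it suffices to apply Proposition \ref{prop:fixed} with some $\e'>\e$ close enough to $\e$.

\begin{thebibliography}{KLM26}

\bibitem[Cod25]{Cod}
A. Codenotti, \emph{Fixed points on null and tame flows for groups of automorphisms}, preprint (2025), arXiv:2507.12239.

\bibitem[GM06]{GM}
E. Glasner and M. Megrelishvili, \emph{Hereditarily non-sensitive dynamical systems and linear representations}, Colloq. Math. \textbf{104} (2006), 223--283.

\bibitem[KLM26]{KLM}
K. Krupi\'nski, J. Lee and S. Moconja, \emph{Ramsey theory and topological dynamics of $0$-dimensional flows}, preprint (2026), arXiv:2609.25132.

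\bibitem[KPT05]{KPT}
A. S. Kechris, V. G. Pestov and S. Todorcevic, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. \textbf{15} (2005), 106--189.

\bibitem[Mel26]{Mel}
J. Melleray, \emph{Some aspects of topological dynamics of Polish groups (with an introduction to descriptive set theory)}, preprint (2026), arXiv:2602.23799.

\bibitem[NVT19]{NVT}
L. Nguyen Van Th\'e, \emph{Fixed points in compactifications and combinatorial counterparts}, Ann. H. Lebesgue \textbf{2} (2019), 149--185, arXiv:1701.04257.

\bibitem[Pes06]{Pe}
V. Pestov, \emph{Dynamics of infinite-dimensional groups. The Ramsey-Dvoretzky-Milman phenomenon}, University Lecture Series, vol. 40, Amer. Math. Soc., 2006.

\end{thebibliography}

\end{document}
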